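\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\af}{a_{\mathrm{f}}}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\dist}{d_\Omega}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\flags}{Flags}
\DeclareMathOperator{\verts}{Vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Volume entropy and flags: a short proof]%
{A short proof that the volume entropy of a Hilbert geometry
is twice the flag-approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Vernicos and Walsh that the
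volume entropy of the Hilbert geometry on a convex body is twice the
flag-approximability of the body. The main tool is a midpoint inequality for
the volumes of Macbeath regions.

The same construction shows that the entropy in dimension $d$ is at most $d-1$.
\end{abstract}

\maketitle

\section*{Introduction}

How complicated must a polytope be if it is to lie close to a given convex
body $\Omega\subset\R^d$? Vernicos and Walsh~\cite{VW} found that the Hilbert
geometry of $\Omega$ answers this question, provided complexity is measured by
\emph{maximal flags}. These are the chains $f_0\subset\dots\subset f_d$ of
faces of the polytope with $\dim f_i=i$. Write $\Nf(\eps,\Omega)$ for the
smallest number of maximal flags of a $d$-dimensional polytope at Hausdorff
distance at most $\eps$ from $\Omega$. The \emph{flag-approximability} is the
exponent
\[
\af(\Omega):=\liminf_{\eps\to0}\frac{\log\Nf(\eps,\Omega)}{-\log\eps}.
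\]
Counting vertices instead gives the older notion of Schneider and
Wieacker~\cite{SW}.

Let $B(p,R)$ be the closed ball with center $p$ and radius $R$ in the Hilbert
metric of $\Omega$, and let $\vol$ be either the Holmes--Thompson or the
Busemann volume. The \emph{volume entropy}
\[
\ent(\Omega):=\liminf_{R\to\infty}\frac{\log\vol B(p,R)}{R}
\]
is the same for both volumes and for all $p$.

\begin{theorem}[Vernicos--Walsh]\label{thm:main}
Every convex body $\Omega\subset\R^d$ satisfies
\[
\ent(\Omega)=2\af(\Omega).
\]
This remains true if both quantities are defined using upper limits.
\end{theorem}

Earlier, Vernicos~\cite{V} had obtained the corresponding statement for
vertices in dimensions two and three. The only previous proof of
Theorem~\ref{thm:main} that we know of is the one in~\cite{VW}. There, the
entropy is bounded from above by an induction on the dimension, which relies on
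a co-area inequality, a Crofton formula, and the minimality of flats for the
Holmes--Thompson area. It is bounded from below by running through the
construction of Arya, da Fonseca and Mount~\cite{AFM}, with its economical cap
covering, its layers, and its witnesses and collectors.

The proof given here needs none of these tools. Beyond elementary convexity it
uses only John's theorem, and that only to compare the two definitions of
volume. For the upper bound, we estimate the volume density on each simplex of
a barycentric subdivision, and integrate. For the lower bound, we fix a net $X$
in the Hilbert metric and take the polytopes
\[
\conv\{x\in X : w(x)\geq\eps\}.
\]
The weight $w(x)$ is the radial depth of $x$ in $\Omega$ times a small power of
the volume of its Macbeath region. We show that the Macbeath region at the
midpoint of two distant points has much more volume than the geometric mean of
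the volumes at the two points. The midpoint of two distant vertices is
therefore interior to the polytope. So all facets have bounded Hilbert
diameter, and each vertex belongs to a bounded number of flags.

The vertices of these polytopes can also be counted by the classical method of
Dudley~\cite{D} and Bronshteyn--Ivanov~\cite{BI}. This recovers a second result
of~\cite{VW}.

\begin{theorem}[Vernicos--Walsh]\label{thm:general}
Every convex body $\Omega\subset\R^d$ satisfies $\af(\Omega)\leq(d-1)/2$,
whether lower or upper limits are used.
\end{theorem}

We obtain only the exponent. For the number of faces, the sharp order
$\eps^{-(d-1)/2}$ was reached in~\cite{AAFM} by refining the layers
of~\cite{AFM}. The exponent is enough, however, for the entropy upper bound,
which is due to Tholozan~\cite{T} and to Vernicos and Walsh. It follows at once
from the two theorems.

\begin{corollary}
Every convex body $\Omega\subset\R^d$ satisfies $\ent(\Omega)\leq d-1$.
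\end{corollary}

Several of our ingredients come from earlier work. The idea that points with
small Macbeath regions should be placed deeper inside the body is that of Arya,
da Fonseca and Mount~\cite{AFM}; the weight $w$ is a continuous substitute for
their layers. Counting disjoint Macbeath regions by their Hilbert volume is
from~\cite{VW}, and nets in the Hilbert metric were applied to approximation by
Abdelkader and Mount~\cite{AM18,AM26}. Cutting a polytope into one simplex per
flag is familiar from the study of floating bodies and random
polytopes~\cite{S,BB,BSW}. It is also used in~\cite{VW} to compute the
asymptotic volume of a polytope, a separate result that we do not treat. What
we add is the midpoint argument of Section~\ref{sec:polytopes} and the direct
estimate of Lemma~\ref{lem:polytope}.

\section{Preliminaries}\label{sec:prelim}

A \emph{convex body} is a compact convex set with non-empty interior. We write
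$|A|$ for Lebesgue measure, $\#A$ for cardinality, $|xy|$ for Euclidean
distance, and $\E$ for the closed Euclidean unit ball about the origin $o$. The
vertices and the maximal flags of a polytope $P$ form the sets $\verts(P)$ and
$\flags(P)$.

Translations and dilations change neither $\ent(\Omega)$ nor $\af(\Omega)$, so
we assume throughout that
\[
\E\subset\Omega\subset L\E
\]
for some $L\geq1$. The notation $f\lesssim g$ means that $f\leq Cg$, with $C$
depending only on $\Omega$ and, where it occurs, on the parameter $\eta$ of
Section~\ref{sec:polytopes}.

The material in this section is essentially known; compare~\cite{VW,AM26,ArM}.
We include the proofs.

\subsection{Macbeath regions and depth}

For $x\in\Omega$, let
\[
M(x):=\{v\in\R^d: x\pm v\in\Omega\},
\qquad
\rho(x):=1-\min\{t\geq0: x\in t\Omega\}.
\]
The symmetric convex set $M(x)$ is the \emph{Macbeath region}~\cite{M} of $x$,
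translated to the origin. The \emph{depth} $\rho$ is concave and non-negative,
and $\{\rho\geq\eps\}=(1-\eps)\Omega$ for $0<\eps<1$. By convexity, for
$x,y\in\Omega$ and $0\leq t\leq1$,
\begin{equation}\label{eq:concave}
M\bigl(tx+(1-t)y\bigr)\supset tM(x),
\qquad
\rho\bigl(tx+(1-t)y\bigr)\geq t\rho(x).
\end{equation}
Each $x\in\Omega$ equals $\rho(x)o+(1-\rho(x))y$ for some $y\in\Omega$, and
$M(o)\supset\E$. Hence
\begin{equation}\label{eq:round}
\rho(x)\E\subset M(x)\subset\Omega-x.
\end{equation}

\subsection{The Hilbert metric and its volume}

Let $x\neq y$ be interior points of $\Omega$, and let $a$ and $b$ be the ends
of the chord through them, in the order $a,x,y,b$. The Hilbert distance is
given by
\begin{equation}\label{eq:distance}
e^{2\dist(x,y)}=\frac{|ya|}{|xa|}\cdot\frac{|xb|}{|yb|}
=\frac{1+|xy|/|xa|}{1-|xy|/|xb|}.
\end{equation}

This is a Finsler metric. Its unit ball $\beta(x)$ at $x$ has as its radius, in
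each direction, the harmonic mean of the distances from $x$ to the two ends of
the chord in that direction. The radius of $M(x)$ is the smaller of these
distances, so $M(x)\subset\beta(x)\subset2M(x)$. The Busemann volume has
density $|\E|/|\beta(x)|$, and the Holmes--Thompson volume has density
$|\beta(x)^*|/|\E|$, where the star denotes the polar body. By John's
theorem~\cite{J}, a symmetric convex body lies between a centered ellipsoid and
its dilate by $\sqrt d$, so these two densities agree within a factor
$d^{d/2}$. Both volumes are thus within constant factors of
\[
\mu(A):=\int_A\frac{dx}{|M(x)|}.
\]
For $0<\eps<1$, put $V(\eps):=\mu\bigl((1-\eps)\Omega\bigr)$. This is finite
by~\eqref{eq:round}.

Taking $x=o$ in~\eqref{eq:distance} gives
$1\leq\rho(y)e^{2\dist(o,y)}\leq1+L$. Therefore
\[
\{\rho\geq(1+L)e^{-2R}\}\subset B(o,R)\subset\{\rho\geq e^{-2R}\},
\]
and so
\begin{equation}\label{eq:entropy}
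\ent(\Omega)=2\liminf_{\eps\to0}\frac{\log V(\eps)}{-\log\eps}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $x,y\in\interior\Omega$ and $r>0$. Then
\begin{enumerate}
\item $M(y)\subset e^{2\dist(x,y)}M(x)$ and
$\rho(y)\leq e^{2\dist(x,y)}\rho(x)$;
\item $x+\tanh(r)M(x)\subset B(x,r)\subset x+(e^{2r}-1)M(x)$;
\item $\mu(B(x,r))$ lies between two positive constants depending only on $r$
and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\neq x$, and take $a$ and $b$ as in~\eqref{eq:distance}. We have
$x=ty+(1-t)a$ with $t=|xa|/|ya|\geq e^{-2\dist(x,y)}$, so~(i) follows
from~\eqref{eq:concave}.

The least $s$ for which $y-x\in sM(x)$ is $s=|xy|/\min(|xa|,|xb|)$. The last
expression in~\eqref{eq:distance} is at least $1+s$, and is at most
$(1+s)/(1-s)$ when $s<1$. This gives~(ii).

By~(i), the density of $\mu$ on $B(x,r)$ is within a factor $e^{2dr}$ of
$1/|M(x)|$. So (iii) follows from~(ii).
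\end{proof}

\subsection{A net}

Fix a maximal set $X\subset\interior\Omega$ whose points are at pairwise
Hilbert distance greater than $1/20$. By maximality, each point of
$\interior\Omega$ is at distance at most $1/20$ from some point of $X$.

\begin{lemma}\label{lem:net}
The set $X$ has the following properties.
\begin{enumerate}
\item For each $r>0$, there is a number $n(r)$ such that no Hilbert ball of
radius $r$ contains more than $n(r)$ points of $X$.
\item For $0<\eps<1$, we have
$\#\bigl(X\cap(1-\eps)\Omega\bigr)\lesssim V(\eps/2)$.
\item Each $x\in\interior\Omega$ lies in the convex hull of $X\cap B(x,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balls $B(z,1/40)$, for $z\in X$, are disjoint. Those centered in $B(x,r)$
lie in $B(x,r+1)$. Those centered in $(1-\eps)\Omega$ lie in
$(1-\eps/2)\Omega$, by Lemma~\ref{lem:local}(i). Comparing volumes with the
help of Lemma~\ref{lem:local}(iii), we get (i) and~(ii).

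For~(iii), it suffices to find, for each linear form $\ell$, a point
$z\in X\cap B(x,1)$ with $\ell(z)\geq\ell(x)$. Let $v$ maximize $\ell$ on
$M(x)$, put $y:=x+v/2$, and choose $z\in X$ with $\dist(y,z)\leq1/20$. By
Lemma~\ref{lem:local}(ii), we have $e^{2\dist(x,y)}\leq3$, and so
$\dist(x,z)<1$. Parts (ii) and~(i) of that lemma also give
\[
z-y\in(e^{1/10}-1)M(y)\subset3(e^{1/10}-1)M(x)\subset\tfrac12M(x).
\]
Since $M(x)$ is symmetric, $\ell(z)\geq\ell(y)-\ell(v)/2=\ell(x)$.
\end{proof}

\section{Approximating polytopes with small facets}\label{sec:polytopes}

\begin{quote}
We construct polytopes close to $\Omega$ that have a bounded number of flags at
each vertex. The reason for the bound is that two vertices far apart in the
Hilbert metric cannot share a facet.
\end{quote}

\subsection{The midpoint inequality}

It is classical that $|M(x)|^{1/d}$ is a concave function of $x$. We need
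instead an inequality that improves as the points move apart, and we can afford
to lose a constant factor.

\begin{lemma}\label{lem:midpoint}
Let $x,y\in\interior\Omega$, and let $m:=(x+y)/2$. Then
\[
|M(m)|\geq4^{-d}\,e^{\dist(x,y)}\sqrt{|M(x)|\,|M(y)|}.
\]
\end{lemma}

\begin{proof}
We may assume $x\neq y$. Take $a$ and $b$ as in~\eqref{eq:distance}, and let
$I$ be the segment from $x-y$ to $y-x$. The convex set $2M(m)$ contains $I$ by
definition, and contains $M(x)$ by~\eqref{eq:concave}. Hence
$M(x)+I\subset4M(m)$.

Since $M(x)$ is symmetric and convex, none of its chords parallel to $I$ is
longer than the one through the origin, whose length is at most $2|xa|$. Adding
$I$ lengthens each of these chords by $2|xy|$, and so multiplies its length by
at least $1+|xy|/|xa|=|ya|/|xa|$. Fubini's theorem now gives the first of the
inequalities
\[
4^d|M(m)|\geq\frac{|ya|}{|xa|}\,|M(x)|,
\qquad
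4^d|M(m)|\geq\frac{|xb|}{|yb|}\,|M(y)|,
\]
and the second follows on exchanging $x$ and $y$. Multiply them and
use~\eqref{eq:distance}.
\end{proof}

\subsection{The construction}

Fix $\eta>0$, and put $\kappa:=1+d\eta$. Define the \emph{weight} of a point
$x\in\interior\Omega$ to be
\[
w(x):=\rho(x)\biggl(\frac{|M(x)|}{|\Omega|}\biggr)^{\eta}.
\]
With $c:=(|\E|/|\Omega|)^\eta$, we have, for all $x,y\in\interior\Omega$,
\begin{gather}
c\,\rho(x)^\kappa\leq w(x)\leq\rho(x),\label{eq:w-size}\\
w(y)\geq e^{-2\kappa\dist(x,y)}\,w(x),\label{eq:w-slow}\\
w\Bigl(\frac{x+y}{2}\Bigr)\geq
\bigl(4^{-d}e^{\dist(x,y)}\bigr)^\eta\sqrt{w(x)w(y)}.\label{eq:w-mid}
\end{gather}
Indeed, \eqref{eq:w-size} follows from~\eqref{eq:round}, and \eqref{eq:w-slow}
from Lemma~\ref{lem:local}(i). For~\eqref{eq:w-mid}, combine
Lemma~\ref{lem:midpoint} with the inequality
$\rho((x+y)/2)\geq\sqrt{\rho(x)\rho(y)}$, which holds because $\rho$ is
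concave.

Now let
\[
P_\eps:=\conv\{x\in X: w(x)\geq\eps\}.
\]
The set in braces is finite, by~\eqref{eq:w-size} and Lemma~\ref{lem:net}(ii).

\begin{lemma}\label{lem:construction}
There are constants $C$ and $D$, depending only on $\Omega$ and $\eta$, such
that the following hold for all small $\eps>0$.
\begin{enumerate}
\item $(1-C\eps^{1/\kappa})\Omega\subset P_\eps\subset(1-\eps)\Omega$.
\item If $x$ and $y$ are vertices of $P_\eps$ with $\dist(x,y)>D$, then
$P_\eps$ contains the Euclidean ball of radius $\eps/2$ about $m:=(x+y)/2$.
\item $\#\flags(P_\eps)\lesssim\#\verts(P_\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w(x)\geq e^{2\kappa}\eps$, then $w\geq\eps$ on $B(x,1)$
by~\eqref{eq:w-slow}, and so $x\in P_\eps$ by Lemma~\ref{lem:net}(iii). Thus
\begin{equation}\label{eq:inside}
\{w\geq e^{2\kappa}\eps\}\subset P_\eps.
\end{equation}
Together with~\eqref{eq:w-size}, this proves~(i), with $C:=e^2c^{-1/\kappa}$.

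Put $D:=d\log4+4\kappa/\eta$. In the situation of~(ii), we get
$w(m)\geq e^{4\kappa}\eps$ from~\eqref{eq:w-mid}. So $B(m,1)\subset P_\eps$, by
\eqref{eq:w-slow} and~\eqref{eq:inside}. Since $\tanh1>1/2$ and
$\rho(m)\geq\eps$, Lemma~\ref{lem:local}(ii) and~\eqref{eq:round} show that
$B(m,1)$ contains $m+(\eps/2)\E$. This proves~(ii).

The midpoint of two vertices of a facet is on the boundary of $P_\eps$, so
by~(ii) these vertices are within distance $D$ of each other. Hence, in a
maximal flag with $f_0=\{x\}$, each of the faces $f_1,\dots,f_{d-1}$ is the
convex hull of a subset of $X\cap B(x,D)$. By Lemma~\ref{lem:net}(i), there are
at most $2^{(d-1)n(D)}$ such flags for each vertex $x$. This proves~(iii).
\end{proof}

Parts (i) and~(iii) give
$\Nf(LC\eps^{1/\kappa},\Omega)\lesssim\#\verts(P_\eps)$ for all small $\eps$.
Consequently,
\begin{equation}\label{eq:vertices}
\af(\Omega)\leq(1+d\eta)\,
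\liminf_{\eps\to0}\frac{\log\#\verts(P_\eps)}{-\log\eps}.
\end{equation}

\section{A bound valid for all convex bodies}\label{sec:general}

\begin{quote}
We count the vertices of $P_\eps$ by moving each of them a unit distance along
an outer normal, as in~\cite{D,BI}. The proof of Theorem~\ref{thm:main} does
not depend on this section.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
At each vertex $x$ of $P_\eps$, choose an outer unit normal $u_x$, and let
$E_x$ be the Euclidean ball of radius $\sqrt\eps$ about $x+u_x$. If two
vertices satisfy $\dist(x,y)>D$, then Lemma~\ref{lem:construction}(ii) gives
$\langle u_x,x-y\rangle\geq\eps$ and $\langle u_y,y-x\rangle\geq\eps$. In that
case
\[
\|(x+u_x)-(y+u_y)\|^2\geq4\langle x-y,\,u_x-u_y\rangle\geq8\eps,
\]
so $E_x$ and $E_y$ are disjoint. Thus no point lies in more than $n(D)$ of the
balls.

The centers of the balls are on the boundary of the convex body $K:=P_\eps+\E$,
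and $\E\subset K\subset(L+1)\E$. The gauge of $K$ is therefore $1$-Lipschitz,
and on each $E_x$ its values lie between $1-\sqrt\eps$ and $1+\sqrt\eps$.
Comparing volumes, we find
\[
\eps^{d/2}\,\#\verts(P_\eps)
\lesssim\bigl((1+\sqrt\eps)^d-(1-\sqrt\eps)^d\bigr)|K|\lesssim\sqrt\eps.
\]
By~\eqref{eq:vertices}, $\af(\Omega)\leq(1+d\eta)(d-1)/2$, and we let $\eta$
tend to zero. The estimates hold for all small $\eps$, so they bound the upper
limit too.
\end{proof}

\section{Bounding the volume entropy from above}\label{sec:upper}

\begin{quote}
We show that each flag of a polytope contained in $\Omega$ accounts for at most
a power of $\log(1/\eps)$ of the volume of $(1-\eps)\Omega$. All volumes are
measured in the geometry of $\Omega$.
\end{quote}

We begin with a classical observation of Minkowski about centroids.

\begin{lemma}\label{lem:centroid}
Let $K\subset\R^d$ be a compact convex set of dimension $k\geq1$, with centroid
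$g$. Then $g+(g-p)/d\in K$ for every $p\in K$.
\end{lemma}

\begin{proof}
Let $\ell$ be any affine function that is non-negative on $K$. For
$0\leq t\leq1$, we have $\ell\geq t\ell(p)$ on $tp+(1-t)K$, a set filling the
proportion $(1-t)^k$ of $K$. As $\ell(g)$ is the mean of $\ell$ over $K$,
\[
\ell(g)\geq\ell(p)\int_0^1(1-t)^k\,dt\geq\frac{\ell(p)}{d+1}.
\]
This says that $\ell$ is non-negative at $g+(g-p)/d$.
\end{proof}

\begin{lemma}\label{lem:polytope}
For every $d$-dimensional polytope $P\subset\Omega$ and every $0<\eps<1$,
\[
\mu\bigl(P\cap(1-\eps)\Omega\bigr)
\leq d!\,(dL)^d\,\bigl(1+\log(1/\eps)\bigr)^d\;\#\flags(P).
\]
\end{lemma}

\begin{proof}
The barycentric subdivision of $P$ has one $d$-simplex
$S=\conv\{g_0,\dots,g_d\}$ for each maximal flag $(f_0,\dots,f_d)$, where $g_i$
is the centroid of $f_i$. Fix one such simplex, put $v_i:=g_i-g_0$, and write
its points in barycentric coordinates:
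\[
x=\sum_{i=0}^dt_ig_i=g_0+\sum_{i=1}^dt_iv_i.
\]
Then $dx=\Delta\,dt_1\cdots dt_d$, where $\Delta:=|\det(v_1,\dots,v_d)|$.

Let $x\in S\cap(1-\eps)\Omega$ and $1\leq i\leq d$. The face $f_i$ contains
$g_0=g_i-v_i$, and hence also $g_i+v_i/d$, by Lemma~\ref{lem:centroid}. So
$v_i/d\in M(g_i)$, and \eqref{eq:concave} gives $t_iv_i/d\in M(x)$. Moreover,
$v_i$ has length at most $2L$, so \eqref{eq:round} gives
$\eps v_i/(2L)\in M(x)$. It follows that $M(x)$ contains the cross-polytope
with vertices $\pm\max(t_i,\eps)\,v_i/(2dL)$, whence
\[
|M(x)|\geq\frac{\Delta}{d!\,(dL)^d}\prod_{i=1}^d\max(t_i,\eps).
\]
Integrating the reciprocal, we obtain
\[
\mu\bigl(S\cap(1-\eps)\Omega\bigr)
\leq d!\,(dL)^d\biggl(\int_0^1\frac{dt}{\max(t,\eps)}\biggr)^d.
\]
The integral equals $1+\log(1/\eps)$. Now sum over the flags.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\ent(\Omega)\leq2\af(\Omega)$.
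\end{lemma}

\begin{proof}
Let $0<\eps<1/2$, and let $Q$ be a polytope with $\Nf(\eps,\Omega)$ maximal
flags at Hausdorff distance at most $\eps$ from $\Omega$. On the unit sphere,
the support functions of $Q$ and $\Omega$ differ by at most $\eps$, and that of
$\Omega$ is at least $1$. So $(1-\eps)\Omega\subset Q\subset(1+\eps)\Omega$.
The polytope $P:=Q/(1+\eps)$ then satisfies
$(1-2\eps)\Omega\subset P\subset\Omega$, and Lemma~\ref{lem:polytope} yields
\[
V(2\eps)\lesssim\bigl(1+\log(1/\eps)\bigr)^d\,\Nf(\eps,\Omega).
\]
Take logarithms, divide by $-\log\eps$, and apply~\eqref{eq:entropy}.
\end{proof}

\section{Bounding the volume entropy from below}\label{sec:lower}

\begin{quote}
It remains to count the vertices of $P_\eps$ by means of the Hilbert volume.
\end{quote}

\begin{lemma}\label{lem:lower}
We have $2\af(\Omega)\leq\ent(\Omega)$.
\end{lemma}

\begin{proof}
The vertices of $P_\eps$ belong to $X\cap(1-\eps)\Omega$, so
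$\#\verts(P_\eps)\lesssim V(\eps/2)$ by Lemma~\ref{lem:net}(ii). From
\eqref{eq:vertices} and~\eqref{eq:entropy}, we get
\[
2\af(\Omega)\leq(1+d\eta)\ent(\Omega).
\]
This holds for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} are the two halves of the equality.
Every passage to the limit, in those lemmas and in \eqref{eq:entropy}
and~\eqref{eq:vertices}, started from inequalities valid for all small $\eps$
or all large $R$. Each is therefore equally valid with $\limsup$ in place of
$\liminf$.
\end{proof}

\end{document}
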